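\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ok}{\overline{k}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Irrational threefolds without intermediate Jacobians]
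{Irrational threefolds over non-closed fields\\ without intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist and Wittenberg showed that every field $k$ with a separable quadratic
extension carries $k$-unirational, geometrically rational threefolds that are
not $k$-rational, and that over $\R$ there is one with trivial unramified
cohomology and with the real locus of $\bP^1\times\bP^2$. We give a short proof
of these results. Irrationality comes from applying the Torelli theorem to a
single correspondence between two curves. The real example is replaced by one
that is stably rational, by an explicit computation.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ over a field $k$ is \emph{$k$-rational} if its function field is
purely transcendental over $k$. Two weaker properties are to be \emph{stably
$k$-rational}, meaning that some $X\times\bP^n$ is $k$-rational, and to be
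\emph{$k$-unirational}, meaning that a $k$-rational variety dominates $X$.

Clemens and Griffiths \cite{CG} separated rationality from unirationality for
complex threefolds by means of the intermediate Jacobian. Their argument was
carried over to positive characteristic by Murre \cite{Murrecubic}. Benoist and
Wittenberg \cite{BW} discovered that over a non-closed field, it can detect the
irrationality of threefolds that become rational over an algebraic closure $\ok$.

\vspace{1em}

The purpose of this article is to give a simpler proof of their three existence
theorems \cite[Theorems 1.1, 1.2 and 1.3]{BW}. The first two read as follows.

\begin{thm}[Corollary \ref{plane} and Example \ref{exodd}]
\label{thodd}
Suppose that $\mathrm{char}(k)\neq2$ and that $\alpha\in k$ is not a square. Then
the threefold $\{s^2-\alpha t^2=x^4+y^4+1\}\subset\bA^4_k$ is not $k$-rational,
although it is $k$-unirational and $k(\sqrt{\alpha})$-rational.
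\end{thm}

\begin{thm}[Corollary \ref{plane} and Example \ref{extwo}]
\label{thtwo}
Suppose that $\mathrm{char}(k)=2$ and that $\beta\in\ok\setminus k$ satisfies
$\alpha:=\beta^2+\beta\in k$. Then the threefold
$\{s^2+st+\alpha t^2=x^3y+y^3+x\}\subset\bA^4_k$ is not $k$-rational, although it
is $k$-unirational and $k(\beta)$-rational.
\end{thm}

The proof in \cite{BW} first attaches a principally polarized abelian variety
over $k$ to every $\ok$-rational threefold. This uses Murre's algebraic
representative \cite{Murre} and its descent \cite{ACMV}, Bloch's Abel--Jacobi map
\cite{Bloch}, the Merkurjev--Suslin theorem and a decomposition of the diagonal.
(Hodge theory suffices over $\R$ \cite[Remark 2.6]{BW}. A second construction,
based on $K$-theory, is given in \cite{BWarb}.) One then studies how this abelian
variety behaves under birational maps and twists, and identifies it in the
examples with a quadratic twist of the Jacobian of the discriminant curve $C$.

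We attach no abelian variety to the threefold. If it were $k$-rational, the lines
in its singular conics would meet the exceptional divisors of a resolved
parametrization, and so define a correspondence from $C$ to the union $D$ of the
blown-up curves. An intersection computation shows that this correspondence
embeds $J(C)$ in $J(D)$ compatibly with the polarizations. By the Torelli theorem
such an embedding has a sign, which Galois conjugation preserves. But conjugation
exchanges the two lines of each singular conic, and this reverses the sign.

The obstruction is the one found in \cite{BW}. In particular, the use of Serre's
precise form of the Torelli theorem \cite{Serre} and the relation between the two
families of lines come from \cite[Propositions 3.2 and 3.4]{BW}. Describing
polarizations by incidence correspondences is also an old idea
\cite{CG,Murrecubic,Beauville}, as is the use of correspondences to follow
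blow-ups \cite{Manin}. Our observation is that these correspondences are all one
needs.

\vspace{1em}

Over the reals, with $G:=\Gal(\C/\R)$, further obstructions to rationality come
from the real locus and from the unramified cohomology groups $H^i_{\nr}(X,M)$
recalled in Section \ref{secnr}. The third theorem of \cite{BW} says that they
can all vanish on an irrational threefold. We prove it with the additional
conclusion (iv).

\begin{thm}[Theorem \ref{final}]
\label{main}
There is a smooth projective threefold $X$ over $\R$ with the following
properties.
\begin{enumerate}
\item[(i)] It is $\C$-rational and $\R$-unirational, but not $\R$-rational.
\item[(ii)] The manifolds $X(\R)$ and $(\bP^1\times\bP^2)(\R)$ are diffeomorphic.
\item[(iii)] The map $H^i(G,M)\to H^i_{\nr}(X,M)$ is bijective for all $i\geq0$
and all $G$-modules $M$.
\item[(iv)] The variety $X\times\bP^3$ is $\R$-rational.
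\end{enumerate}
\end{thm}

In \cite{BW}, the variety $X$ is a model of $\{s^2+t^2=x^4+y^4+1\}$. Property
(iii) is deduced there from a general criterion for $\C$-rational threefolds
\cite[Theorem 1.4]{BW} and from the real integral Hodge conjecture for conic
bundles \cite{BWHodge1,BWHodge2}. We neither use nor reprove these results,
because we work with a different threefold:
\begin{equation}
\label{eqreal}
s^2+t^2=x^3+y^6+1.
\end{equation}
Over $\R(y)$, this is one of the stably rational surfaces of Beauville,
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSS}. Their argument,
which we write out in coordinates, gives (iv). Unirationality and (iii) follow.
Property (ii) holds for a suitable model because every real number has a unique
cube root.

Stably rational, $\C$-rational real threefolds that are not $\R$-rational have
recently been found by Tschinkel and Zhang \cite{TZ} among intersections of two
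quadrics. Their irrationality rests on torsors under intermediate Jacobians
\cite{HT,BWarb}.

\vspace{1em}

Besides basic facts on Chow groups and Jacobians, Theorems \ref{thodd} and
\ref{thtwo} rely only on Abhyankar's resolution of indeterminacies and on the
Torelli theorem. For Theorem \ref{main} we add Hironaka's theorem, Ehresmann's
theorem and the Bloch--Ogus theorem. No result of \cite{BW} is used.

\subsection*{Notation and conventions}

A \emph{curve} is smooth and projective, and may be disconnected or empty. We call
a geometrically connected curve \emph{non-hyperelliptic} if it has no morphism of
degree $\leq2$ to $\bP^1$ over $\ok$; its genus is then at least $3$. The Jacobian
$J(C):=\Pic^0(C_{\ok})$ is the product of the Jacobians of the components of
$C_{\ok}$. It is endowed with its canonical principal polarization $\lambda_C$,
and we use the same notation for its group of $\ok$-points. If $T$ is a smooth
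projective threefold, $A(T)\subset\CH_1(T_{\ok})$ is the subgroup of
algebraically trivial classes.

\section{Correspondences}
\label{seccorr}

Throughout this section, the field $k$ is perfect.

\subsection{The sign of an embedding of Jacobians}
\label{parsign}

Let $C$ and $D$ be curves over $\ok$. The \emph{adjoint} of a homomorphism
$\varphi:J(C)\to J(D)$ is
$\varphi^\dagger:=\lambda_C^{-1}\circ\widehat{\varphi}\circ\lambda_D$. Recall that
a class in $\CH^1(C\times D)$ induces a homomorphism of abelian varieties
$J(C)\to J(D)$, and that the transposed class induces its adjoint (see
\cite[\S6]{Milne}).

The precise Torelli theorem \cite[Th\'eor\`eme 2]{Serre} states that if $C$ and
$C'$ are connected and $C$ is non-hyperelliptic, then every isomorphism
$J(C)\to J(C')$ of polarized abelian varieties equals $\varepsilon\iota_*$ for a
unique pair consisting of a sign $\varepsilon=\pm1$ and an isomorphism
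$\iota:C\to C'$. The usual decomposition of the theta divisor (as in
\cite[\S3]{CG}) extends it to embeddings.

\begin{lem}
\label{sign}
Let $C$ be connected and non-hyperelliptic, and let $\varphi:J(C)\to J(D)$ satisfy
$\varphi^\dagger\varphi=\Id$. Then $\varphi=\varepsilon\iota_*$ for a unique sign
$\varepsilon$ and a unique isomorphism $\iota$ of $C$ onto a component of $D$.
\end{lem}

\begin{proof}
Set $B:=\Ker(\varphi^\dagger)$. As $\varphi^\dagger\varphi=\Id$, the map $\varphi$
and the inclusion of $B$ identify $J(D)$ with the product $J(C)\times B$ of
principally polarized abelian varieties. A theta divisor of $J(D)$ thus has
$\Theta_C\times B$ as an irreducible component. On the other hand, its components
are translates of the $\pr_n^{-1}(\Theta_{D_n})$, where the $D_n$ are the
components of $D$ of positive genus. Comparing stabilizers under translation gives
$B=\Ker(\pr_n)$ for some $n$. Hence $\varphi^\dagger$ vanishes on the factors other
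than $J(D_n)$, and $\varphi$ is an isomorphism of polarized abelian varieties onto
$J(D_n)$. The Torelli theorem concludes.
\end{proof}

\subsection{Blow-ups}

Let $T$ be a smooth projective threefold and $C$ a curve. A class
$e\in\CH^2(C\times T)$ and its transpose induce maps $e_*:J(C)\to A(T)$ and
$e^*:A(T)\to J(C)$.

The basic example comes from a smooth surface $j:E\hookrightarrow T$ that is a
$\bP^1$-bundle $\pi:E\to C$. Its class $e:=(\pi,j)_*[E]$ acts by $e_*=j_*\pi^*$ and
$e^*=\pi_*j^*$. If $\sO_T(E)$ has degree $-1$ on the fibers of $\pi$, the
self-intersection formula gives
\begin{equation}
\label{selfint}
e^*e_*a=\pi_*\big(c_1(\sO_T(E)|_E)\cdot\pi^*a\big)=-a
\qquad\text{for all }a\in\CH_0(C_{\ok}).
\end{equation}

\begin{lem}
\label{blowup}
Let $Z$ be obtained from $\bP^3_k$ by successively blowing up smooth centers. Then
there are a curve $D$ and a class $b\in\CH^2(D\times Z)$, both defined over $k$,
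such that $b_*b^*=-\Id$ on $A(Z)$.
\end{lem}

\begin{proof}
Since $A(\bP^3)=0$, we may start with $D=\varnothing$. Suppose that $(D,b)$ works
for $Z$, and let $f:Z'\to Z$ be the blow-up of a smooth connected center $Y$ of
dimension $\leq1$. Fix $z\in A(Z')$. By
\cite[Theorem 3.3 (b), Proposition 6.7 (e)]{Fulton}, the class $z-f^*f_*z$ is a
combination of lines in the fibers of $f$.

If $Y$ is a point, intersecting with the exceptional planes shows that
$z=f^*f_*z$. Thus $(D,f^*b)$ works for $Z'$.

If $Y$ is a curve, let $e\in\CH^2(Y\times Z')$ be the class of the exceptional
divisor, and write $z=f^*f_*z+e_*a$ with $a\in\CH_0(Y_{\ok})$. One has
$e^*f^*f_*z=0$, as the restriction of $f_*z$ to $Y$ lies in $\CH^2(Y_{\ok})=0$.
So $e^*z=-a$ by \eqref{selfint}, and
\[
-z=f^*b_*b^*f_*z+e_*e^*z.
\]
Thus the curve $D\sqcup Y$ with the class $(f^*b,e)$ works for $Z'$.
\end{proof}

\section{Irrational conic bundles}
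\label{secconic}

In this section, $k$ is any field with a separable quadratic extension $k(\beta)$.
We let $\beta'$ be the conjugate of $\beta$ and set
$N(s,t):=(s+\beta t)(s+\beta't)\in k[s,t]$.

\subsection{The criterion}

The next statement is a form of \cite[Proposition 3.4 (iv)]{BW} that allows a
disconnected discriminant.

\begin{thm}
\label{criterion}
Let $S$ be a smooth projective $\ok$-rational surface over $k$. Let $F\in k(S)^*$
have divisor $\Delta-2H$, where $\Delta\subset S$ is a smooth curve and $H$ is a
divisor. If a component $C$ of $\Delta$ is geometrically connected and
non-hyperelliptic, then the threefold $\{N(s,t)=F\}$ is not $k$-rational.
\end{thm}

\begin{proof}
We may replace $k$ by its perfect closure, which does not contain $\beta$. View $F$
as a section of $\sO_S(2H)$, and let $p:X\to S$ be the conic bundle with equation
$N(s,t)=Fu^2$ in the bundle of lines in $\sO_S(H)^{\oplus2}\oplus\sO_S$. Over
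$\ok$, in the coordinates $v=s+\beta t$ and $w=s+\beta't$, its equation is
$vw=Fu^2$. It follows that $X$ is smooth, and that $p^{-1}(C)$ is the union of two
$\bP^1$-bundles $E=\{v=0\}$ and $E'=\{w=0\}$ over $C_{\ok}$, meeting transversally
along a section. Let $e,e'\in\CH^2((C\times X)_{\ok})$ be their classes.

A fiber $\ell$ of $E$ satisfies $E'\cdot\ell=1$ and $(E+E')\cdot\ell=0$, so that
$E\cdot\ell=-1$ and \eqref{selfint} applies to $e$. Moreover, if $a\in J(C)$, then
$e_*a+e'_*a$ is the pull-back by $p$ of a zero-cycle of degree $0$ on the rational
surface $S_{\ok}$, so it vanishes. We have shown that on $J(C)$,
\begin{equation}
\label{two}
e^*e_*=-\Id\qquad\text{and}\qquad e'_*=-e_*.
\end{equation}

Assume that $X$ is $k$-rational. By Abhyankar's theorem, a rational map from a
smooth projective threefold over a perfect field to a projective variety becomes a
morphism after successive blow-ups with smooth centers (\cite[(9.1.4)]{Abhyankar},
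see also \cite[Proposition 4.2]{CP}). So there is a birational morphism $h:Z\to X$
over $k$, with $Z$ as in Lemma \ref{blowup}. Let $(D,b)$ be given by that lemma,
and set
\[
\varphi:=b^*h^*e_*:J(C)\to J(D).
\]
This map is induced by a composition of correspondences, which lies in
$\CH^1((C\times D)_{\ok})$. By \S\ref{parsign}, it is a homomorphism of abelian
varieties with adjoint $e^*h_*b_*$. As $h_*h^*=\Id$, we get
\[
\varphi^\dagger\varphi=e^*h_*(b_*b^*)h^*e_*=-e^*h_*h^*e_*=-e^*e_*=\Id.
\]
Write $\varphi=\varepsilon\iota_*$ as in Lemma \ref{sign}, and choose
$\gamma\in\Gal(\ok/k)$ with $\gamma(\beta)=\beta'$. Conjugation by $\gamma$ fixes
$b$ and $h$ and takes $e$ to $e'$. By \eqref{two}, it takes $\varphi$ to
$-\varphi$. Therefore $\varepsilon({}^\gamma\iota)_*=-\varepsilon\iota_*$, which
contradicts the uniqueness of the sign.
\end{proof}

\subsection{Plane curves}

\begin{cor}
\label{plane}
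Let $F\in k[x,y]$ have even degree $2d\geq4$ and define a smooth curve in
$\bP^2_k$. Then $V:=\{N(s,t)=F(x,y)\}$ is $k(\beta)$-rational and is not
$k$-rational.
\end{cor}

\begin{proof}
The function field of $V$ over $k(\beta)$ is generated by $x$, $y$ and $s+\beta t$.
A smooth plane curve of degree $\geq4$ is geometrically connected, and is
non-hyperelliptic since its canonical bundle is very ample. So Theorem
\ref{criterion} applies, with $S=\bP^2_k$ and with $H$ equal to $d$ times the line
at infinity.
\end{proof}

The Fermat quartic is smooth in characteristic $\neq2$, and the Klein quartic
$\{x^3y+y^3z+z^3x=0\}$ is smooth in characteristic $2$. To obtain Theorems
\ref{thodd} and \ref{thtwo}, it only remains to check unirationality.

\begin{ex}
\label{exodd}
In the setting of Theorem \ref{thodd}, take $\beta=\sqrt{\alpha}$. Let $m,n,y$ be
indeterminates, and define $x,t,s\in k(m,n,y)$ by
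\[
mx-t=n,\qquad mx+t=\frac{y^4+1-\alpha^2m^4/4}{\alpha n},\qquad
s=x^2+\frac{\alpha m^2}{2}.
\]
Then $s^2-\alpha t^2-x^4=\alpha(m^2x^2-t^2)+\alpha^2m^4/4=y^4+1$. The resulting map
$\bA^3_k\dashrightarrow V$ is dominant, because $m$ and $n$ are algebraic over
$k(s,t,x,y)$.
\end{ex}

\begin{ex}
\label{extwo}
In the setting of Theorem \ref{thtwo}, one has $N(s,t)=s^2+st+\alpha t^2$. As in
\cite[Example 3.10]{BW}, substitute $x=m^2$ and $y=n^2$. The equation becomes
$N(s,t)=(m^3n+n^3+m)^2$. This smooth conic over $k(m,n)$ has a rational point with
$t=0$. Its function field is thus a purely transcendental extension of $k$ that
contains $k(V)$.
\end{ex}

\section{Unramified cohomology}
\label{secnr}

From now on $k=\R$. Fix a $G$-module $M$ and an integer $i\geq0$. For a smooth
variety $U$ over $\R$, the group $H^i_{\nr}(U,M)$, which we abbreviate to
$H_{\nr}(U)$, is the group of global sections of the Zariski sheaf associated with
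the equivariant Betti cohomology presheaf
$\Omega\mapsto H^i_G(\Omega(\C),M)$. It is contravariant in $U$, and equals
$H^i(G,M)$ when $U=\mathrm{Spec}(\R)$.

The Bloch--Ogus theorem holds for these sheaves (\cite[Corollary 5.1.11]{CTHK}, see
\cite[\S5.1]{BWHodge1}). We only need the following part of it:
\begin{itemize}
\item[($*$)] The restriction of $H_{\nr}$ to a dense open subset is injective. It is
bijective if the complement has codimension $\geq2$.
\end{itemize}
That ($*$) implies the stable birational invariance of $H_{\nr}$ is classical (see
\cite[\S\S2.1, 4.1]{CT}). We include the argument, since our coefficients are
arbitrary.

\begin{prop}
\label{nr}
If $X$ is a smooth projective stably $\R$-rational variety, then
$H^i(G,M)\to H^i_{\nr}(X,M)$ is bijective.
\end{prop}

\begin{proof}
We first check that $H_{\nr}(U)\to H_{\nr}(U\times\bA^1)$ is bijective for $U$
smooth and connected. The zero section gives injectivity. Let
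$a\in H_{\nr}(U\times\bA^1)$, and let $\Omega$ be a maximal open subset on which $a$
is represented by an equivariant cohomology class. Suppose that $\Omega$ misses a
point $z$ of codimension $1$, and represent $a$ on a neighborhood $\Omega'$ of $z$.
The two representatives agree away from a nowhere dense closed subset of
$\Omega\cap\Omega'$, whose closure cannot contain $z$. After removing this closure
from $\Omega'$, they glue by Mayer--Vietoris, contradicting maximality. So the
complement of $\Omega$ has codimension $\geq2$, and $\Omega$ contains
$U'\times\bA^1$ for a dense open $U'\subset U$. As $\C$ is equivariantly
contractible, $a$ agrees on $U'\times\bA^1$ with the pull-back of its restriction to
the zero section. By ($*$), they agree everywhere.

Now identify a dense open subset of some $X\times\bA^r$ with an open subset $\Omega$
of $\bA^n$. As $X$ is projective, the projection $\Omega\to X$ extends to an open
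subset $\Omega'\subset\bA^n$ whose complement has codimension $\geq2$. The
composition
\[
H^i(G,M)\to H_{\nr}(X)\to H_{\nr}(\Omega')=H_{\nr}(\bA^n)
\]
is bijective by the first paragraph. Its second arrow is injective, since so are
$H_{\nr}(X)\to H_{\nr}(X\times\bA^r)\to H_{\nr}(\Omega)$. Hence its first arrow is
bijective.
\end{proof}

\section{A real threefold}

We now study the threefold \eqref{eqreal}.

\subsection{Stable rationality}

The following proposition is a special case of \cite[Th\'eor\`eme 1]{BCTSS}. The
proof is their torsor argument, made explicit.

\begin{prop}
\label{stable}
If $f\in\R[y]$ is not a cube and $V:=\{s^2+t^2=x^3+f(y)\}$, then $V\times\bA^3$ is
$\R$-rational.
\end{prop}

\begin{proof}
We work over $K:=\R(y)$. Let $L:=K(\theta)$ with $\theta^3=f$. We regard a pair of
coordinates as one complex coordinate, such as $w=s+t\sqrt{-1}$, and complex
conjugation fixes $\theta$. Let $\xi_0,\xi_1,\xi_2$ be three more complex
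coordinates, and put $\xi:=\xi_0+\xi_1\theta+\xi_2\theta^2$. Consider the
$K$-varieties
\[
V':=\{(x,w)\mid w\bar w=x^3+f\neq0\},\qquad
Y:=\{(x,\xi)\mid \xi\bar\xi=x+\theta,\ x^3+f\neq0\},
\]
and their fiber product $W$ over the $x$-line. Let $T:=\{\tau\bar\tau=1\}$ be the
circle. It is rational, and so is the three-dimensional Weil restriction
$\Res_{L/K}(T_L)$.

Set $\eta:=x+e^{2\pi\sqrt{-1}/3}\theta$, so that $x^3+f=(x+\theta)\eta\bar\eta$.
Let $\nu$ be the norm of $\xi$ with respect to $L/K$. On $Y$, one has
$\nu\bar\nu=N_{L/K}(x+\theta)=x^3+f$. The functions $\xi\eta/w$ and $w/\nu$
therefore give isomorphisms
\[
V'\times\Res_{L/K}(T_L)\simeq W\simeq Y\times T.
\]
In particular $Y$ is integral, and it suffices to show that $Y$ is $K$-rational.

Write $\langle a,b\rangle:=\mathrm{Re}(a\bar b)$ and $|a|^2:=a\bar a$. Comparing the
coefficients of $1$, $\theta$ and $\theta^2$ in $\xi\bar\xi=x+\theta$ gives
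\[
|\xi_0|^2+2f\langle\xi_1,\xi_2\rangle=x,\qquad
2\langle\xi_0,\xi_1\rangle+f|\xi_2|^2=1,\qquad
2\langle\xi_0,\xi_2\rangle+|\xi_1|^2=0.
\]
The last two equations are linear in $\xi_0$. Where the plane vectors $\xi_1$ and
$\xi_2$ are linearly independent, they determine $\xi_0$, and the first equation
then determines $x$. This open subset of $Y$ is non-empty: for
$(\xi_1,\xi_2)=(1,\sqrt{-1})$ one finds $x\in K$, and $x^3+f\neq0$ since $f$ is not a
cube. So $(\xi_1,\xi_2)$ is a birational map from $Y$ to $\bA^4_K$.
\end{proof}

\begin{rem}
Taking $f=y^4+1$ shows that some of the irrational threefolds of Corollary
\ref{plane}, which are those of \cite[Corollary 3.6]{BW}, are stably $\R$-rational.
We use $f=y^6+1$ because it makes the real locus easier to control.
\end{rem}

\subsection{The real locus}

\begin{prop}
\label{locus}
The threefold \eqref{eqreal} has a smooth projective model $X$ such that $X(\R)$ is
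diffeomorphic to $(\bP^1\times\bP^2)(\R)$.
\end{prop}

\begin{proof}
Let $P:=\bP^1\times\bP^2$, with coordinates $[y_0:y_1]$ and $[s:t:z]$. Set
$r:=y_0^2+y_1^2$ and
\[
\Phi:=z\big(r^3(s^2+t^2)-(y_0^6+y_1^6)z^2\big)\in H^0(P,\sO(6,3)).
\]
The equation $x^3=\Phi$ defines a triple cover $X'\to P$ in the total space of
$\sO(2,1)$. In the chart $y_0=z=1$, with $y=y_1$, it reads
$x^3+y^6+1=(1+y^2)^3(s^2+t^2)$. Multiplying $s+t\sqrt{-1}$ by $(1+y\sqrt{-1})^3$
shows that $X'$ is birational to \eqref{eqreal}.

Above each real point of $\bP^1$, the zero locus of $\Phi$ is the union of a line
and a smooth conic that have no common real point. So $d\Phi\neq0$ at the real zeros
of $\Phi$, and $X'$ is smooth at its real points. By \cite{Hironaka}, there is a
projective resolution $X\to X'$ that is an isomorphism above the smooth locus. Then
$X(\R)=X'(\R)$.

The projection $X'(\R)\to P(\R)$ is already a homeomorphism. To obtain a
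diffeomorphism, consider the positive section $q:=r^2(s^2+t^2+z^2)$ of $\sO(4,2)$
and the real hypersurfaces
\[
\Sigma_c:=\{x^3+cqx=\Phi\},\qquad c\in[0,1],
\]
in the total space of $\sO(2,1)$. Their equations have non-zero differential along
them: this was just seen for $c=0$, and for $c>0$ the derivative $3x^2+cq$ is
positive. The family is proper over $[0,1]$, so $X(\R)=\Sigma_0$ is diffeomorphic to
$\Sigma_1$ by Ehresmann's theorem. Finally, $\Sigma_1\to P(\R)$ is a bijective local
diffeomorphism.
\end{proof}

\subsection{Conclusion}

\begin{thm}
\label{final}
The threefold $X$ of Proposition \ref{locus} has properties \emph{(i)--(iv)} of
Theorem \ref{main}.
\end{thm}

\begin{proof}
Properties (ii) and (iv) are Propositions \ref{locus} and \ref{stable}. Property
(iv) implies that $X$ is $\R$-unirational, and implies (iii) by Proposition
\ref{nr}. The function field of $X_{\C}$ is generated by $x$, $y$ and
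$s+t\sqrt{-1}$, so $X$ is $\C$-rational.

To see that $X$ is not $\R$-rational, let $S$ be the Hirzebruch surface obtained by
adding a section at infinity $B$ to the total space of $\sO_{\bP^1}(2)$. This total
space has two charts, with coordinates $(x,y)$ and $(x',y')=(x/y^2,1/y)$. The
function
\[
F:=x^3+y^6+1=y'^{-6}(x'^3+y'^6+1)
\]
has divisor $C-3B-6B'=(C+B)-2(2B+3B')$, where $B'$ is the fiber $\{y'=0\}$ and $C$
is a smooth curve disjoint from $B$. The curve $C_{\C}$ is a triple cover of $\bP^1$
totally ramified at six points and unramified elsewhere, so it is connected of genus
$4$. It is non-hyperelliptic: otherwise it would be birational to a curve of bidegree
$(2,3)$ in $\bP^1\times\bP^1$, and its genus would be at most $2$. Theorem
\ref{criterion} applies, with $\Delta=C+B$ and $\beta=\sqrt{-1}$.
\end{proof}

\end{document}
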